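\documentclass[reqno]{amsart}
\usepackage{amssymb, latexsym}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\begin{document}

\title[Critical scattering for supercritical gKdV]{On scattering at the critical regularity for the mass-supercritical generalized KdV equation}
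\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing generalized Korteweg--de Vries equation
$$(\partial_t+\partial_{xxx})u=\partial_x(u^p)$$
with $p\geq 7$ odd. Its critical space $\dot H^s(\R)$, $s=\frac12-\frac2{p-1}$, is not controlled by any known conservation law. We prove that arbitrarily large data in the scale-invariant space defined by $|x|^{1-s}u_0'\in L^2$ lead to global solutions that scatter in $\dot H^s$ and obey spacetime bounds depending only on the norm of the data. These solutions may have infinite mass and infinite energy, and no a priori bound is assumed. Global existence and scattering also hold for all $\dot H^s$ data that satisfy the weighted condition near infinity only. The main ingredient is a monotonicity formula along rays, which bounds the critical norm uniformly in time.
\end{abstract}

\maketitle

\section{Introduction}

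This paper concerns real-valued solutions of the defocusing generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gKdV}
(\partial_t+\partial_{xxx})u=\partial_x(u^p),\qquad u(0,x)=u_0(x),
\end{equation}
on $\R\times\R$. Throughout, $p\geq7$ is an odd integer and
$$
\sigma:=\tfrac2{p-1},\qquad s:=\tfrac12-\sigma\in\bigl[\tfrac16,\tfrac12\bigr).
$$
The class of solutions is preserved by the reflection $u(t,x)\mapsto u(-t,-x)$ and by the rescaling
\begin{equation}\label{scaling}
u(t,x)\mapsto u^\lambda(t,x):=\lambda^{\sigma}u(\lambda^3t,\lambda x).
\end{equation}
The Sobolev norm left unchanged by \eqref{scaling} is that of $\dot H^s(\R)$. The flow conserves the mass $\int u^2\,dx$ and the energy $\int\cE\,dx$, where
\begin{equation}\label{density}
\cE:=u_x^2+\tfrac2{p+1}u^{p+1}.
\end{equation}
The critical regularity lies strictly between those of these two quantities.

\begin{definition}[Solution]\label{D:solution}
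A \emph{solution} to \eqref{gKdV} on an interval $I\ni0$ is a function that satisfies the Duhamel formula and belongs to $Z^2(J)$ for every compact $J\subset I$. Here $Z^2(J)$ is the subspace of $C_t^0\dot H^s_x\cap L^{2p-2}_{t,x}$ defined in Section~\ref{S:lemmas}. A global solution \emph{scatters} if there are $u_\pm\in\dot H^s(\R)$ such that
$$
\lim_{t\to\pm\infty}\|u(t)-e^{-t\partial_x^3}u_\pm\|_{\dot H^s}=0.
$$
\end{definition}

Kenig, Ponce, and Vega \cite{KPV} showed that every $u_0\in\dot H^s$ generates a unique maximal-lifespan solution, and that small data give global solutions that scatter. We reprove this in Section~\ref{S:stab}, in the form that we need.

For the mass-critical power $p=5$, where $s=0$, the large-data problem was taken up by Killip, Kwon, Shao, and Visan \cite{KKSV}. They phrased it as a global spacetime bound depending only on the critical norm. They then reduced it to the exclusion of three kinds of almost periodic solutions, assuming the corresponding bound for the mass-critical Schr\"odinger equation, which Dodson later proved \cite{Dodson:1d, Dodson:focusing}. That program is now complete. The defocusing case is due to Dodson \cite{Dodson:gKdV}, and the focusing case below the ground state was settled recently by Zhang, Liu, and Li \cite{ZLL} and in \cite{Resolution}. For the higher powers, the corresponding conjecture reads as follows.

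\begin{conjecture}[Spacetime bounds for the supercritical gKdV]\label{Conj}
For every $u_0\in\dot H^s(\R)$, the solution to \eqref{gKdV} is global, scatters, and satisfies
$$
\|u\|_{L^{2p-2}_{t,x}(\R\times\R)}\leq C(\|u_0\|_{\dot H^s}).
$$
\end{conjecture}

All the results just mentioned start from the conservation of the critical norm, and for $p>5$ this starting point is lost. The large-data results known to us for \eqref{gKdV} concern smoother data of finite mass. Farah, Linares, and Pastor \cite{FLP} obtained global existence in $H^r$ for $r>\frac{4(p-2)}{5(p-1)}$, and Farah, Linares, Pastor, and Visciglia \cite{FLPV} proved scattering in $H^1$. For other equations with a non-conserved critical norm, it is common to assume that this norm stays bounded, as in \cite{KM}.

We prove such a bound, and with it the conclusions of Conjecture~\ref{Conj}, in a smaller space with the same scaling.

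\begin{definition}[The space $X$]\label{D:X}
Let $X$ be the Hilbert space of real-valued $f\in H^1_{\mathrm{loc}}(\R\setminus\{0\})$ that tend to zero at $\pm\infty$ and satisfy
$$
\|f\|_X:=\bigl\||x|^{1-s}f'\bigr\|_{L^2(\R)}<\infty.
$$
\end{definition}

This norm is invariant under \eqref{scaling}, and $X\subset\dot H^s$ by Lemma~\ref{L:X}. The function $|x|^{-\sigma}(1+\log^2|x|)^{-1/2}$ belongs to $X$ and has both infinite mass and infinite energy. So neither conservation law is available for general data in $X$.

\begin{theorem}[Spacetime bounds in a critical space]\label{T:X}
Let $u_0\in X$. Then the solution to \eqref{gKdV} is global and scatters. Moreover,
\begin{equation}\label{critical bound}
\sup_{t\in\R}\|u(t)\|_{\dot H^s}\lesssim\|u_0\|_X+\|u_0\|_X^{(p+1)/2}
\end{equation}
and
\begin{equation}\label{STB}
\|u\|_{L^{2p-2}_{t,x}(\R\times\R)}\leq C(\|u_0\|_X).
\end{equation}
\end{theorem}

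For global existence and scattering, the weighted condition is needed only near infinity. On any bounded set the data may be as rough as $\dot H^s$ allows.

\begin{theorem}[Critical data with regular tails]\label{T:tails}
Let $u_0\in\dot H^s(\R)$, and suppose that $|x|^{1-s}u_0'\in L^2(\{|x|>R_0\})$ for some $R_0$. Then the solution to \eqref{gKdV} is global, belongs to $L^{2p-2}_{t,x}(\R\times\R)$, and scatters. In particular, this holds for every compactly supported $u_0\in H^s(\R)$.
\end{theorem}

\begin{remark}
These theorems fall short of Conjecture~\ref{Conj}, which we do not prove. A general element of $\dot H^s$ has infinite energy on every right half-line. All of that energy eventually passes through the region where the solution is large, and our argument cannot accommodate it. We also use that the tails of $u_0$ have bounded variation. Finally, the constant in \eqref{STB} comes from a compactness argument and is not explicit.
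\end{remark}

Let us describe the mechanism behind the proofs. Airy waves of frequency $\xi$ travel to the left with speed $3\xi^2$. For a linear solution at late times, the part to the right of the ray $x=-Vt$ therefore consists of the frequencies with $3\xi^2<V$. It follows that
\begin{equation}\label{model}
3\int_{x>-Vt}u_x^2\,dx+V\int_{x<-Vt}u^2\,dx\longrightarrow\int\min\{3\xi^2,V\}\,|\hat u|^2\,d\xi .
\end{equation}
Multiplying the right side by $V^{s-1}$ and summing over dyadic $V$ gives a quantity comparable to $\|u\|_{\dot H^s}^2$. Our main observation is that a smoothed form of the left side, with $u_x^2$ replaced by $\cE$, is almost decreasing under the \emph{nonlinear} flow. Fast waves cross the ray from right to left and slow waves are overtaken by it, and both events lower the functional. Thus we bound the solution at each scale by a quantity that combines energy on one side of a ray with mass on the other. The dissipation in this inequality forces the solution to sort itself by velocity, and this yields scattering.

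The positivity at the heart of the computation (Lemma~\ref{L:algebra}) is a local form of Tao's inequality between the speeds of the centres of mass and energy \cite{Tao}. That inequality was used to exclude soliton-like solutions in \cite{Dodson:gKdV, FLPV, KS}. Weighted mass identities go back to Kato \cite{Kato}, and their use along moving frames to Martel and Merle \cite{MM}. The idea of obtaining unconditional results in a scale-invariant space smaller than the critical Sobolev space comes from Dodson's work on the wave and Schr\"odinger equations \cite{Dodson:wave, Dodson:NLS}; see also \cite{Shen} for weighted energy spaces.

The paper is organized as follows. Section~\ref{S:lemmas} introduces the function spaces, and Section~\ref{S:stab} contains the local and stability theory. The monotonicity formula is proved in Section~\ref{S:rays}. The chief difficulty there is that the mass to the left of the ray may be infinite, so it must be measured relative to the tail of the data. In Section~\ref{S:norm} we deduce \eqref{critical bound} and global existence. Scattering is proved in Section~\ref{S:scat}, and the uniform bound \eqref{STB} in Section~\ref{S:uniform}.

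\section{Notation and useful lemmas}\label{S:lemmas}

\subsection{Some notation}
Implicit constants may depend on $p$. Any further dependence is shown by a subscript. We write $\|\cdot\|_q$ for the norm of $L^q(\R)$. For $N\in2^{\Z}$, let $P_N$ be the usual smooth Littlewood--Paley projection, and put $u_N:=P_Nu$. The norm of $\dot B^s_{2,\rho}$ is the $\ell^\rho$ norm of the sequence $N^s\|P_Nf\|_2$. Thus $\dot B^s_{2,2}=\dot H^s$, which we regard as a subspace of $L^{1/\sigma}$. We will often use that
\begin{equation}\label{splitting}
\|P_N(f_1+f_2)\|_2\lesssim N^{-1}\|f_1'\|_2+\|f_2\|_2 .
\end{equation}

\subsection{Linear and multilinear estimates}
For a function on $I\times\R$, define
$$
z_N(u):=N^s\Bigl(\|u_N\|_{L^\infty_tL^2_x}+N\|u_N\|_{L^\infty_xL^2_t}+N^{-1/4}\|u_N\|_{L^4_xL^\infty_t}\Bigr),\qquad
\beta_N(u):=N^{-\sigma}\|u_N\|_{L^\infty_{t,x}}.
$$
For $\rho\in\{2,\infty\}$, set
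$$
\|u\|_{Z^\rho(I)}:=\|z_N(u)\|_{\ell^\rho},\qquad
\|G\|_{\cN^\rho(I)}:=\bigl\|N^s\|P_NG\|_{L^1_xL^2_t}\bigr\|_{\ell^\rho}.
$$
The space $Z^2(I)$ consists of those $u\in C^0_t\dot H^s_x$ whose $Z^2(I)$ norm is finite. Applying the smoothing and maximal function estimates of \cite{KPV} (see \cite[Lemma~2.1]{KKSV}) to each $u_N$ gives the following.

\begin{lemma}[Linear estimates, \cite{KPV}]\label{L:linear}
If $(\partial_t+\partial_{xxx})u=\partial_xG$ on $I\times\R$ and $t_0\in I$, then
$$
z_N(u)\lesssim N^s\|P_Nu(t_0)\|_2+N^s\|P_NG\|_{L^1_xL^2_t}.
$$
\end{lemma}

We also recall the dispersive estimate, a consequence of van der Corput's lemma:
\begin{equation}\label{dispersive}
\|P_Ne^{-t\partial_x^3}f\|_\infty\lesssim(N|t|)^{-1/2}\|f\|_1 .
\end{equation}

Bernstein's inequality gives $\beta_N\lesssim z_N$. H\"older's inequality then shows that whenever $\vartheta:=\frac4q+\frac2r\leq1$,
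\begin{equation}\label{interp}
\|u_N\|_{L^q_xL^r_t}\lesssim N^{\sigma-\frac1q-\frac3r}z_N(u)^{\vartheta}\beta_N(u)^{1-\vartheta}\lesssim N^{\sigma-\frac1q-\frac3r}z_N(u).
\end{equation}
With $q=r=2p-2$, this and the Littlewood--Paley inequality give
\begin{equation}\label{embedding}
\|u\|_{L^{2p-2}_{t,x}(I\times\R)}\lesssim\|u\|_{Z^2(I)}.
\end{equation}

Smallness will be measured by
$$
\|u\|_{Y(I)}:=\sup_NN^{-\kappa}\|u_N\|_{L^{p-1}_xL^{4(p-1)}_t},\qquad\kappa:=\tfrac1{4(p-1)}.
$$
For this pair of exponents $\vartheta=\frac9{2(p-1)}<1$, and \eqref{interp} gives
\begin{equation}\label{Y}
\|u\|_{Y(I)}\lesssim\sup_Nz_N(u)^{\vartheta}\beta_N(u)^{1-\vartheta}\lesssim\|u\|_{Z^\infty(I)}.
\end{equation}
If $u\in Z^2(I)$, then only finitely many $N$ contribute more than a given $\eps$ to this norm. By dominated convergence, $I$ can therefore be split into finitely many intervals on each of which $\|u\|_Y\leq\eps$.

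\begin{lemma}[Multilinear estimate]\label{L:multi}
For $\rho\in\{2,\infty\}$ and $u^1,\dots,u^p\in Z^2(I)$,
$$
\|u^1\cdots u^p\|_{\cN^\rho(I)}\lesssim\sum_{i=1}^p\|u^i\|_{Z^\rho(I)}\prod_{j\neq i}\|u^j\|_{Y(I)}.
$$
\end{lemma}

\begin{proof}
Suppose that $K=K_1$ is the largest of the dyadic numbers $K_1,\dots,K_p$. We place $u^1_K$ in $L^\infty_xL^4_t$ using \eqref{interp}, and the other factors in $L^{p-1}_xL^{4(p-1)}_t$. Since $\sigma-\frac34+(p-1)\kappa=-s$, we get
\begin{equation}\label{dyadic product}
\bigl\|u^1_{K_1}\cdots u^p_{K_p}\bigr\|_{L^1_xL^2_t}\lesssim K^{-s}z_K(u^1)\prod_{j=2}^p\Bigl(\frac{K_j}K\Bigr)^{\kappa}\|u^j\|_Y .
\end{equation}
This product contributes to $P_N(u^1\cdots u^p)$ only when $N\lesssim K$. Summing over $K_j\leq K$, and then over $K\gtrsim N$ using $s>0$, proves the claim.
\end{proof}

\subsection{The space $X$}
Hardy's inequality gives $\||x|^{-s}f\|_2\lesssim\|f\|_X$. Together with a cutoff argument, it shows that $C_c^\infty(\R\setminus\{0\})$ is dense in $X$. We measure the size of a function at the spatial scale $R>0$ by
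$$
m_R(f):=R^{-s}\|f\|_{L^2(|x|\leq R)}+R^{1-s}\|f'\|_{L^2(|x|\geq R/4)}.
$$
Note that $m_{R'}\lesssim m_R+m_{2R}$ when $R\leq R'\leq2R$.

\begin{lemma}\label{L:X}
For $f\in X$, we have
$$
\sum_{R\in2^\Z}m_R(f)^2\lesssim\|f\|_X^2\qquad\text{and}\qquad N^s\|P_Nf\|_2\lesssim m_{1/N}(f).
$$
In particular, $X$ embeds in $\dot H^s$. Moreover, $P_1:X\to L^2$ is compact.
\end{lemma}

\begin{proof}
The first bound follows by summing two geometric series and applying Hardy's inequality. Let $\chi_R$ be a smooth cutoff to $|x|\leq R$ that equals one for $|x|\leq R/4$. Then
$$
\|\chi_Rf\|_2\lesssim R^sm_R(f)\qquad\text{and}\qquad\|((1-\chi_R)f)'\|_2\lesssim R^{s-1}m_R(f).
$$
Taking $R=1/N$ in \eqref{splitting} gives the second bound. These estimates also show that $P_1\chi_{1/R}$ and $P_1(1-\chi_R)$ tend to zero in the norm of operators from $X$ to $L^2$ as $R\to\infty$. The remaining operator $P_1(\chi_R-\chi_{1/R})$ is compact by Rellich's theorem.
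\end{proof}

\section{Local theory and stability}\label{S:stab}

The results of this section are variants of those in \cite{KPV, MR} and \cite[\S3]{KKSV}.

\begin{proposition}[Local existence]\label{P:local}
For each $A$ there is $\eps_0(A)>0$ with the following property. Let $t_0\in I$, and suppose that
$$
\|u(t_0)\|_{\dot H^s}\leq A\qquad\text{and}\qquad\|e^{-(t-t_0)\partial_x^3}u(t_0)\|_{Y(I)}\leq\eps_0(A).
$$
Then there is a solution on $I$ with this data at time $t_0$, and $\|u\|_{Z^2(I)}\lesssim\|u(t_0)\|_{\dot H^s}$. If $I$ is unbounded, then $u$ scatters in the corresponding direction.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:linear} and~\ref{L:multi}, the Duhamel map is a contraction in the $Z^2(I)$ metric on the set where $\|u\|_{Z^2}\leq CA$ and $\|u\|_Y\leq2\eps_0$. Its Lipschitz constant is $O(\eps_0^{p-1}+A\eps_0^{p-2})$. The same lemmas give the bound on $\|u\|_{Z^2(I)}$, as well as
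$$
\|e^{t'\partial_x^3}u(t')-e^{t\partial_x^3}u(t)\|_{\dot H^s}\lesssim\|u\|_{Z^2(I)}\|u\|_{Y([t,t'])}^{p-1}.
$$
The right side tends to zero as $t,t'$ tend to an infinite endpoint of $I$.
\end{proof}

\begin{lemma}[Stability]\label{L:stab}
Let $\rho\in\{2,\infty\}$ and $L\geq1$. There is $\eps_1(L)>0$ such that the following holds. Let $0\in I$, let $u\in Z^2(I)$ solve \eqref{gKdV}, and let $\tilde u\in Z^2(I)$ satisfy
$$
(\partial_t+\partial_{xxx})\tilde u=\partial_x(\tilde u^p-G),\qquad\|\tilde u\|_{Z^\rho(I)}\leq L .
$$
Suppose that $I$ is a union of $k$ intervals on each of which $\|\tilde u\|_Y\leq\eps_1(L)$. If
$$
\eps:=\|u(0)-\tilde u(0)\|_{\dot B^s_{2,\rho}}+\|G\|_{\cN^\rho(I)}
$$
is small enough in terms of $k$ and $L$, then $\|u-\tilde u\|_{Z^\rho(I)}\lesssim_k\eps$.
\end{lemma}

\begin{proof}
Let $D(t):=\|u-\tilde u\|_{Z^\rho([0,t])}$, with $t$ in the first of the intervals. This function is continuous, and $D(0)\lesssim\eps$ by Bernstein's inequality. Lemmas~\ref{L:linear} and~\ref{L:multi} give
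$$
D\lesssim\eps+D(L+D)(\eps_1+D)^{p-2}.
$$
A continuity argument yields $D\lesssim\eps$. We then repeat this on each of the other intervals in turn.
\end{proof}

These two results give existence and uniqueness of maximal-lifespan solutions, and scattering for small data. We record two further consequences.

First, data in $C_c^\infty(\R)$ generate global solutions that lie in $C^0_tH^k_x$ for every $k$; see \cite{KPV}. We call these \emph{smooth solutions}. They belong to $Z^2(J)$ for every compact $J$, because $u^p$ and all of its derivatives lie in $L^1_xL^2_t(J)$. If the data of smooth solutions $u_n$ converge to $u_0$ in $\dot H^s$, then Lemma~\ref{L:stab} shows that $u_n\to u$ in $Z^2(J)$ for every compact subinterval $J$ of the lifespan of $u$.

Second, we have the following continuation criterion.

\begin{lemma}\label{L:continue}
Let $[0,T_+)$ be the forward lifespan of $u$, and put
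\begin{equation}\label{cN}
c_N:=\sup_{0\leq t<T_+}N^s\|P_Nu(t)\|_2 .
\end{equation}
If $(c_N)\in\ell^2$, then $T_+=\infty$.
\end{lemma}

\begin{proof}
Apply H\"older's inequality in time and \eqref{interp} with $(q,r)=(p-1,\infty)$. Together with \eqref{Y}, this gives, for every $t_0<T_+$,
$$
\|e^{-(t-t_0)\partial_x^3}u(t_0)\|_{Y([t_0,t_0+\tau])}\lesssim\sup_N\,\min\{1,\tau N^3\}^{\kappa}c_N .
$$
The right side tends to zero with $\tau$. So Proposition~\ref{P:local} provides an existence time that does not depend on $t_0$.
\end{proof}

\section{A monotonicity formula along rays}\label{S:rays}

In this section $u$ is a smooth solution. We work at unit speed; other speeds will be reached by scaling.

\subsection{Two identities and a sum of squares}
Let
$$
\cJ:=3u_{xx}^2+4pu^{p-1}u_x^2+u^{2p}\geq0.
$$
A direct computation gives $\cE_t+\cE_{xxx}=\cJ_x$. Hence, for a weight $\phi(t,x)$ that is bounded along with the derivatives that appear,
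\begin{equation}\label{energy identity}
\frac d{dt}\int\phi\,\cE\,dx=\int(\phi_t+\phi_{xxx})\cE-\phi_x\cJ\,dx .
\end{equation}
Next, let $v(x)$ be a time-independent Schwartz function and put $w:=u-v$. Then $w_t+w_{xxx}=(u^p)_x-v'''$, and so
\begin{equation}\label{mass identity}
\begin{aligned}
\frac d{dt}\int\phi\,w^2\,dx&=\int(\phi_t+\phi_{xxx})w^2-\phi_x\bigl(3w_x^2+\tfrac{2p}{p+1}u^{p+1}\bigr)\,dx\\
&\quad+2\int(\phi v)_xu^p-\phi wv'''\,dx .
\end{aligned}
\end{equation}

\begin{lemma}[Positivity of the flux]\label{L:algebra}
Let $\theta:=\frac{p+3}{p+1}$. For $y\in\R$, define
\begin{align*}
\cT&:=3\cJ-3y\cE+y^2w^2-y\bigl(3w_x^2+\tfrac{2p}{p+1}u^{p+1}\bigr),\\
\cD&:=(3u_{xx}+yw-\theta u^p)^2+(12-6\theta)pu^{p-1}u_x^2+(3-\theta^2)u^{2p}.
\end{align*}
Then $\cD\gtrsim(3u_{xx}+yw)^2$ and
\begin{equation}\label{algebra}
\cD-\cT=3y(w^2)_{xx}+6y(wv')_x-\tfrac{6\theta}{p+1}(u^{p+1})_{xx}+3y(v')^2+2\theta yvu^p .
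\end{equation}
\end{lemma}

\begin{proof}
The lower bound holds because $\theta\leq\frac54<\sqrt3$. Next,
$$
\cT=9u_{xx}^2+12pu^{p-1}u_x^2+3u^{2p}+y^2w^2-3y(u_x^2+w_x^2)-2\theta yu^{p+1}.
$$
Expanding the square in $\cD$ and subtracting, we find
$$
\cD-\cT=6y(wu_x)_x-6\theta(u^pu_x)_x+3y(u_x-w_x)^2+2\theta y(u-w)u^p.
$$
This is \eqref{algebra}.
\end{proof}

\subsection{Short times}
Fix $\delta:=p^{-2}$ and $\nu:=\sigma-\delta$. We will use the following inequalities, which are easily checked:
\begin{equation}\label{numerology}
\tfrac\nu2\geq\tfrac1p,\qquad\tfrac{(p+2)\nu}2\geq1+\tfrac1p,\qquad2s+(p+1)\delta\leq1-\tfrac1p .
\end{equation}
Given $\eta>0$ and $T_0\geq1$, we say that \emph{$H(\eta,T_0)$ holds} if
$$
m_R(u_0)\leq\eta R^\delta\quad\text{for all }R\geq T_0,
$$
and we then write
$$
\Theta:=\eta^2+\eta^{p+1}.
$$
Under this hypothesis, Cauchy--Schwarz on dyadic shells shows that for $R\geq T_0$,
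\begin{equation}\label{tails}
R^{1/2}\|u_0'\|_{L^2(|x|\geq R/4)}+\|u_0'\|_{L^1(|x|\geq R/4)}+\|u_0\|_{L^\infty(|x|\geq R/4)}\lesssim\eta R^{-\nu}.
\end{equation}
We will mollify with the kernel $k(x):=\pi^{-1}\sech x$, and we write $k_\ell(x):=\ell^{-1}k(x/\ell)$. Note that $\|k_\ell*f-f\|_2\lesssim\ell\|f'\|_2$.

\begin{lemma}[Local smoothing]\label{L:short}
If $H(\eta,1)$ holds, then for $0\leq t\leq2$ we can write $u(t)=v+w(t)$ with
$$
\|v'\|_2^2+\|w(t)\|_2^2\lesssim\Theta,\qquad\text{and moreover}\qquad\int_0^2\int_{|x|\leq10}\cE\,dx\,dt\lesssim\Theta .
$$
If $H(\eta,T_0)$ holds, then for all $T\geq T_0$,
\begin{equation}\label{crude}
\int_0^{2T}\int_{|x|\leq10T}(\cE+u^2)\,dx\,dt\lesssim\Theta\,T^{2-\frac1p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to zero for $|x|\leq\frac12$, and equal to one for $|x|\geq1$. Put $d:=(\chi u_0)'$ and $v:=k*(\chi u_0)$. By \eqref{tails}, $\|d\|_1+\|d\|_2\lesssim\eta$. Consequently,
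$$
\|u_0-v\|_2+\|v\|_\infty+\|v'\|_{H^2}\lesssim\eta .
$$
Define
$$
g:=\eta^{-1}k*|d|+k,\qquad\omega(x):=1+\int_{-\infty}^xg .
$$
Then $\omega\sim1$, $\|g\|_1+\|g''\|_\infty\lesssim1$, and $g\gtrsim1$ on $[-10,10]$. Also $|(\omega v)'|\lesssim\eta g$, so Young's inequality gives
$$
2|(\omega v)'u^p|\leq\tfrac12gu^{p+1}+C\eta^{p+1}g.
$$
Taking $\phi=\omega$ in \eqref{mass identity}, we obtain
$$
\frac d{dt}\int\omega w^2\,dx+\int g\,(w_x^2+u^{p+1})\,dx\lesssim\int\omega w^2\,dx+\Theta .
$$
Gronwall's inequality proves the first assertion. It also shows that $\|u(t)\|^2_{L^2(|x|\leq10)}\lesssim\Theta$ for $0\leq t\leq2$.

Now suppose that $H(\eta,T_0)$ holds and that $T\geq T_0$. The rescaled solution $u^\lambda$ with $\lambda=T$ satisfies $H(\eta T^\delta,1)$. Applying what we just proved and scaling back, we get
$$
\sup_{0\leq t\leq2T^3}\int_{|x|\leq10T}u^2\,dx+\frac1T\int_0^{2T^3}\int_{|x|\leq10T}\cE\,dx\,dt\lesssim\Theta\,T^{2s+(p+1)\delta}.
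$$
Since $T\geq1$, this and \eqref{numerology} imply \eqref{crude}.
\end{proof}

\subsection{Long times}
The next proposition is the main estimate of the paper.

\begin{proposition}[Monotonicity along a ray]\label{P:ray}
Assume that $H(\eta,T_0)$ holds, and let
$$
\cK:=\frac1{T_0}\int_0^{2T_0}\int_{|x|\leq10T_0}\cE\,dx\,dt .
$$
Then
\begin{equation}\label{ray bound}
\sup_{t\geq2T_0}\Bigl[\int_{x>-3t}\cE\,dx+\int_{x<-2t}(u-u_0)^2\,dx\Bigr]\lesssim\cK+\Theta
\end{equation}
and
\begin{equation}\label{ray dissipation}
\int_{2T_0}^\infty\int_{-3t}^{-2t}\Bigl[3u_{xx}-\frac xt(u-u_0)\Bigr]^2\,dx\,\frac{dt}t\lesssim\cK+\Theta .
\end{equation}
Furthermore, $\|P_1u(t)\|_2^2\lesssim\cK+\Theta$ for all $t\geq2T_0$.
\end{proposition}

\begin{proof}
Define
$$
h(y):=\bigl[(y-1)(4-y)\bigr]_+^p,\qquad a(y):=\int_y^\infty h(r)\,dr,\qquad b(y):=\int_{-\infty}^yrh(r)\,dr .
$$
Then $a\gtrsim1$ for $y\leq3$, $b\gtrsim1$ for $y\geq2$, and $h^{p+1}\lesssim b^p$ everywhere. We will study
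$$
\cF(t):=\int3a\bigl(-\tfrac xt\bigr)\cE+b\bigl(-\tfrac xt\bigr)(u-u_0)^2\,dx .
$$

\smallskip
\noindent\textbf{Step 1. A reference function and a weight.}
Fix $T\geq T_0$. Let $\chi$ be a smooth cutoff at scale $T$ that equals one for $x\leq-T/2$ and zero for $x\geq-T/4$. Put
$$
d:=(\chi u_0)',\qquad v:=k_{\sqrt T}*(\chi u_0),\qquad w:=u-v .
$$
By \eqref{tails}, $\|d\|_1+T^{1/2}\|d\|_2\lesssim\eta T^{-\nu}$. Therefore,
\begin{equation}\label{v bounds}
\|v\|_\infty+\|v-u_0\|_{L^2(x\leq-T)}+T^{1/2}\|v'\|_2+T^{3/2}\|v'''\|_2\lesssim\eta T^{-\nu}.
\end{equation}
In view of \eqref{crude} and \eqref{numerology}, it follows that
\begin{equation}\label{crude w}
T^{-2}\int_0^{2T}\int_\Omega(\cE+w^2)\,dx\,dt\lesssim\Theta\,T^{-1/p},\qquad\text{where }\Omega:=[-8T,-T].
\end{equation}

The term $(\phi v)_xu^p$ in \eqref{mass identity} is not integrable in time if it is estimated directly. We will absorb it into the local smoothing produced by a slightly increasing weight that is adapted to $v'$. Set $\alpha:=\eta T^{-\nu/2}$ and
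$$
g:=\alpha^{-1}k_{\sqrt T}*|d|+T^{-\nu/2}k_T,\qquad\omega(x):=1+\int_{-\infty}^xg .
$$
By construction,
\begin{equation}\label{g bounds}
\|g\|_1\lesssim T^{-\nu/2},\qquad\|g^{(j)}\|_\infty\lesssim T^{-(j+1)/2}\quad(j=0,1,2),
\end{equation}
and
$$
|v|\lesssim\alpha,\qquad|v'|\leq\alpha g,\qquad T^{-1}|v|\,\mathbf 1_\Omega\lesssim\alpha g .
$$
Let $\tau\in[T,2T]$, and evaluate $b$ and $h$ at $y=-x/\tau$. Since $h$ then vanishes outside $\Omega$,
$$
\bigl(b|v'|+gb|v|+T^{-1}h|v|\bigr)|u|^p\lesssim\alpha g\,(b+h)|u|^p .
$$
We apply Young's inequality, using $h^{p+1}\lesssim b^p$, and then \eqref{g bounds} and \eqref{numerology}. For any fixed constant $C$, this gives
\begin{equation}\label{absorb}
C\int\bigl(b|v'|+gb|v|+T^{-1}h|v|\bigr)|u|^p\,dx\leq\int gb\,u^{p+1}\,dx+O\bigl(\eta^{p+1}T^{-1-\frac1p}\bigr).
\end{equation}

Finally, put $\mu:=\omega h(y)/\tau$. This function is supported in $\Omega$, and by \eqref{g bounds},
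\begin{equation}\label{mu bounds}
|\partial_x^j\mu|+|\partial_x^j(y\mu)|\lesssim T^{-1-j/2}\quad(j=0,1,2).
\end{equation}
Similarly,
\begin{equation}\label{third}
|\partial_x^3(\omega a)|\lesssim T^{-3/2}a+T^{-2}\mathbf 1_\Omega,\qquad|\partial_x^3(\omega b)|\lesssim T^{-3/2}b+T^{-2}\mathbf 1_\Omega .
\end{equation}

\smallskip
\noindent\textbf{Step 2. One dyadic time interval.}
For $t\in[T,2T]$, take $\tau=t$, so that $y=-x/t$, and let
$$
\cG(t):=\int\omega\bigl[3a(y)\cE+b(y)w^2\bigr]\,dx .
$$
Since $a'=-h$ and $b'=yh$, we have
$$
(\omega a)_t=y\mu,\qquad(\omega a)_x=ga+\mu,\qquad(\omega b)_t=-y^2\mu,\qquad(\omega b)_x=gb-y\mu .
$$
Hence \eqref{energy identity} and \eqref{mass identity} give
\begin{align*}
\cG'&=-\int\mu\cT\,dx-\int g\Bigl[3a\cJ+b\bigl(3w_x^2+\tfrac{2p}{p+1}u^{p+1}\bigr)\Bigr]dx\\
&\quad+\int3(\omega a)_{xxx}\cE+(\omega b)_{xxx}w^2-2\omega bwv'''+2(\omega bv)_xu^p\,dx .
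\end{align*}
We substitute \eqref{algebra} into the first term and integrate by parts. After discarding some nonpositive terms, we obtain
$$
\cG'+\int\mu\cD\,dx+\int gb\,u^{p+1}\,dx\leq I_1+I_2+I_3,
$$
where
\begin{align*}
I_1&:=\int3(y\mu)_{xx}w^2-6(y\mu)_xwv'-\tfrac{6\theta}{p+1}\mu_{xx}u^{p+1}+3y\mu(v')^2\,dx,\\
I_2&:=\int3(\omega a)_{xxx}\cE+(\omega b)_{xxx}w^2-2\omega bwv'''\,dx,\\
I_3&:=2\int\bigl[\omega bv'+gbv+(\theta-1)y\mu v\bigr]u^p\,dx .
\end{align*}
By \eqref{v bounds}, \eqref{mu bounds}, and \eqref{third},
$$
|I_1|+|I_2|\lesssim T^{-3/2}(\cG+\eta^2)+T^{-2}\int_\Omega(\cE+w^2)\,dx .
$$
The term $I_3$ is handled by \eqref{absorb}. Thus \eqref{crude w} and Gronwall's inequality yield
$$
\cG(t)+\int_T^t\!\!\int\mu\cD\,dx\,dt'\leq\cG(T)+CT^{-1/p}\bigl(\cG(T)+\Theta\bigr).
$$

Now $0\leq\omega-1\lesssim T^{-1/p}$, and $b(y)$ vanishes for $x\geq-T$. So \eqref{v bounds} shows that
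$$
|\cG-\cF|\lesssim T^{-1/p}\bigl(\min\{\cF,\cG\}+\eta^2\bigr)\quad\text{on }[T,2T].
$$
On the region $2\leq y\leq3$ we have $\mu\gtrsim1/t$ and $[3u_{xx}+y(u-u_0)]^2\lesssim\cD+(v-u_0)^2$. We conclude that there is $c>0$ such that for all $T\geq T_0$ and $t\in[T,2T]$,
\begin{equation}\label{dyadic step}
\cF(t)+c\int_T^t\!\!\int_{2\leq y\leq3}\bigl[3u_{xx}+y(u-u_0)\bigr]^2dx\,\frac{dt'}{t'}\leq\cF(T)+CT^{-1/p}\bigl(\cF(T)+\Theta\bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 3. A good starting time.}
In this step $T=T_0$. Choose $t_*\in[T,2T]$ such that $\int_{|x|\leq10T}\cE(t_*)\,dx\leq\cK$. We claim that
\begin{equation}\label{start}
\cF(t_*)\lesssim\cK+\Theta .
\end{equation}

First we bound the energy on the right. Let $\phi$ be a nondecreasing cutoff at scale $T$ that equals zero for $x\leq T$ and one for $x\geq2T$. By \eqref{tails}, and because $(p+1)\nu>1$, we have $\int\phi\,\cE(0)\,dx\lesssim\Theta$. Then \eqref{energy identity} gives $\int\phi\,\cE(t_*)\,dx\lesssim\Theta+T^{-2}\cK$. Since $a(-x/t_*)$ vanishes for $x\leq-8T$, the first term in $\cF(t_*)$ obeys \eqref{start}.

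For the second term, we use \eqref{mass identity} on $[0,2T]$ with the time-independent weight $\phi=\omega\,b(-x/T)$. This corresponds to $\tau=T$ in Step~1, so $\phi_x=gb-y\mu$. By \eqref{v bounds}, \eqref{absorb}, and \eqref{third},
$$
\frac d{dt}\int\phi w^2\,dx\lesssim T^{-1}\int_\Omega(w_x^2+u^{p+1})\,dx+T^{-3/2}\int\phi w^2\,dx+T^{-2}\int_\Omega w^2\,dx+T^{-1}\Theta .
$$
The time integral of the first term on the right is $O(\cK+\eta^2)$, and that of the third is $O(\Theta)$ by \eqref{crude w}. Also, $\int\phi\,w(0)^2\,dx\lesssim\eta^2$. Hence $\int\phi\,w(t_*)^2\,dx\lesssim\cK+\Theta$. Since $b(-x/t_*)\leq b(-x/T)$, this and \eqref{v bounds} complete the proof of \eqref{start}.

\smallskip
\noindent\textbf{Step 4. Conclusion.}
Apply \eqref{dyadic step} with $T=2^jt_*$ for $j=0,1,2,\dots$. The product $\prod_j(1+C2^{-j/p})$ converges, so \eqref{start} gives $\sup_{t\geq t_*}\cF(t)\lesssim\cK+\Theta$. This implies \eqref{ray bound}. Summing \eqref{dyadic step} over $j$ then gives \eqref{ray dissipation}.

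For the last assertion, let $\zeta=\zeta(-x/t)$ be a smooth cutoff that equals one for $y\leq2$ and zero for $y\geq3$. Write
\begin{equation}\label{decomposition}
u(t)=\bigl[\zeta u+(1-\zeta)u_0\bigr]+(1-\zeta)(u-u_0).
\end{equation}
The derivative of the first summand is $\zeta u_x+(1-\zeta)u_0'+\zeta_x(u-u_0)$. By \eqref{ray bound} and \eqref{tails}, both this derivative and the second summand have squared $L^2$ norm $O(\cK+\Theta)$. The claim now follows from \eqref{splitting}.
\end{proof}

\section{A priori control of the critical norm}\label{S:norm}

In this section and the next, $u_0$ satisfies the hypothesis of Theorem~\ref{T:tails}. By Lemma~\ref{L:X}, this includes all $u_0\in X$. The hypothesis is invariant under reflection, so it suffices to consider positive times.

\begin{proposition}\label{P:envelope}
The sequence $c_N$ defined in \eqref{cN} lies in $\ell^2$, and so $T_+=\infty$. If $u_0\in X$, then
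\begin{equation}\label{envelope X}
\sum_Nc_N^2\lesssim\|u_0\|_X^2+\|u_0\|_X^{p+1}.
\end{equation}
Moreover, for every real $N>0$ there are finite $t_N$ and $C_N$ such that
\begin{equation}\label{scaled bound}
\sup_{t\geq t_N}\Bigl[N^{2s-2}\int_{x>-3N^2t}u_x^2\,dx+N^{2s}\int_{x<-2N^2t}(u-u_0)^2\,dx\Bigr]\leq C_N
\end{equation}
and
\begin{equation}\label{scaled dissipation}
\int_{t_N}^\infty\int_{-3N^2t}^{-2N^2t}\Bigl[3u_{xx}-\frac xt(u-u_0)\Bigr]^2dx\,\frac{dt}t<\infty .
\end{equation}
The constants $C_N$ can be taken uniformly bounded for $N\in2^\Z$.
\end{proposition}

\begin{proof}
Using a cutoff, we write $u_0=f+f^\flat$. Here $f\in X$, and $f^\flat\in H^s$ is supported in $|x|<R_1/4$ for some $R_1$. When $u_0\in X$ we take $f^\flat=0$ and $R_1=0$. By Lemma~\ref{L:X},
\begin{equation}\label{mR sum}
\sum_{R\in2^\Z,\ R\geq R_1}m_R(u_0)^2<\infty,
\end{equation}
and this sum is $O(\|u_0\|_X^2)$ when $u_0\in X$. Fix $\tau>0$ with $2\tau<T_+$.

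Approximate $f$ in $X$ and $f^\flat$ in $H^s$ by test functions, the latter supported in $|x|<R_1/4$. The corresponding smooth solutions converge to $u$ in $Z^2$ on compact subintervals of $[0,T_+)$. The upper bounds obtained below involve only $m_R(u_0)$ for $R\geq R_1$ and $z_K(u)$ on $[0,2\tau]$, and they converge along this approximation. The quantities being estimated are lower semicontinuous under convergence in distributions. We may therefore argue as if $u$ were smooth.

Given $N>0$, we apply the results of Section~\ref{S:rays} to $u^\lambda$ with $\lambda=1/N$. Note that $\|P_1u^\lambda(N^3t)\|_2=N^s\|P_Nu(t)\|_2$ for dyadic $N$. For any $T_0\geq\max\{1,NR_1\}$, the rescaled solution satisfies $H(\eta_N,T_0)$ with
$$
\eta_N:=\sup_{R\geq T_0}R^{-\delta}m_{R/N}(u_0)<\infty .
$$
The corresponding $\cK$ is finite by \eqref{crude}. Scaling back \eqref{ray bound} and \eqref{ray dissipation} gives \eqref{scaled bound} and \eqref{scaled dissipation}, with $t_N=2T_0N^{-3}$ and $C_N\lesssim\cK+\eta_N^2+\eta_N^{p+1}$. It remains to choose $T_0$ efficiently for dyadic $N$.

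\smallskip
\noindent\textbf{Low frequencies.} Suppose that $NR_1\leq1$, and take $T_0=1$. By Lemma~\ref{L:short}, $\cK\lesssim\eta_N^2+\eta_N^{p+1}$. We use Proposition~\ref{P:ray} for $t\geq2N^{-3}$, and Lemma~\ref{L:short} with \eqref{splitting} for $t\leq2N^{-3}$. This gives
$$
c_N^2+C_N\lesssim\eta_N^2+\eta_N^{p+1}.
$$
By \eqref{mR sum} and Young's convolution inequality, the numbers $\eta_N$ are square-summable. When $u_0\in X$, every $N$ falls under this case and $\sum\eta_N^2\lesssim\|u_0\|_X^2$. This proves \eqref{envelope X}.

\smallskip
\noindent\textbf{High frequencies.} Suppose that $N$ is so large that $T_0:=\tau N^3\geq\max\{1,NR_1\}$. Then $\eta_N\lesssim_{u,\tau}N^{-3\delta}$. In the original variables,
$$
\cK=\tau^{-1}N^{2s-2}\iint_{B}\cE\,dx\,dt,\qquad B:=[0,2\tau]\times\{|x|\leq10\tau N^2\}.
$$
Let $z_K$ denote $z_K(u)$ on $[0,2\tau]$. For $K\leq N$ we use the $L^\infty_tL^2_x$ bound and Bernstein's inequality. For $K\geq N$ we use the bounds in $L^\infty_xL^2_t$ and $L^\infty_xL^{p+1}_t$ from \eqref{interp}. The result is
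\begin{align*}
\|\partial_xu_K\|_{L^2(B)}&\lesssim_\tau\min\{K,N\}\,K^{-s}z_K,\\
\|u_K\|_{L^{p+1}(B)}&\lesssim_\tau\min\{K,N\}^{\frac2{p+1}}K^{\sigma-\frac3{p+1}}z_K .
\end{align*}
Now $0<s<1$ and $\frac1{p+1}<\sigma<\frac3{p+1}$, while $(p+1)\sigma-1=2-2s$. Therefore, for some $\eps>0$,
$$
\cK\lesssim_\tau\tilde z_N^2+\tilde z_N^{p+1},\qquad\tilde z_N:=\sum_K\min\bigl\{\tfrac KN,\tfrac NK\bigr\}^{\eps}z_K .
$$
We use Proposition~\ref{P:ray} for $t\geq2\tau$, and the definition of $z_N$ for $t\leq2\tau$. This gives
$$
c_N^2+C_N\lesssim_{u,\tau}\tilde z_N^2+\tilde z_N^{p+1}+N^{-6\delta}.
$$
The right side is summable because $(z_K)\in\ell^2$.

\smallskip
\noindent\textbf{Intermediate frequencies.} Only finitely many dyadic $N$ remain. Apply Lemma~\ref{L:short} and \eqref{decomposition} at any one low frequency. They write $u(t)=f_1(t)+f_2(t)$ with $\|\partial_xf_1(t)\|_2+\|f_2(t)\|_2$ bounded uniformly in $t$. By \eqref{splitting}, every $c_N$ is finite.

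Thus $(c_N)\in\ell^2$, and Lemma~\ref{L:continue} gives $T_+=\infty$.
\end{proof}

In particular, \eqref{envelope X} proves \eqref{critical bound}.

\section{Scattering}\label{S:scat}

We now use \eqref{scaled dissipation} to find times at which the solution is outgoing and dispersed. The last step relies on the vector field $x-3t\partial_x^2$, which is familiar from the small-data theory \cite{HN}.

\begin{proof}[Proof of Theorem~\ref{T:tails}]
Fix $\eps>0$. We will find a time $t_*$ such that
\begin{equation}\label{goal}
\sup_N\,\sup_{t\geq t_*}N^{-\sigma}\bigl\|P_Ne^{-(t-t_*)\partial_x^3}u(t_*)\bigr\|_\infty\lesssim\eps .
\end{equation}
This suffices. Indeed, $\|u(t_*)\|_{\dot H^s}\lesssim\|c_N\|_{\ell^2}$, so \eqref{goal} and \eqref{Y} make the $Y([t_*,\infty))$ norm of the free evolution as small as we wish. Proposition~\ref{P:local} then shows that $u\in Z^2([t_*,\infty))$ and that $u$ scatters forward in time. After reflection, $u\in Z^2(\R)$, and \eqref{embedding} completes the proof.

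By Bernstein's inequality, \eqref{goal} holds for every $N$ with $c_N\leq\eps$, whatever the value of $t_*$. Let $\Lambda$ be the finite set of remaining frequencies. Choose dyadic numbers $M_-<M_+$ such that
\begin{equation}\label{Mpm}
(M_-/N)^{1-s}C_{M_-}^{1/2}+(N/M_+)^sC_{M_+}^{1/2}\leq\eps\quad\text{for all }N\in\Lambda .
\end{equation}
Let $1=\zeta_-+\zeta_0+\zeta_+$ be a smooth partition of unity in the variable $y=-x/t$, with
\begin{align*}
\zeta_-&=1\text{ for }y\leq2M_-^2,&\zeta_-&=0\text{ for }y\geq3M_-^2,\\
\zeta_+&=0\text{ for }y\leq2M_+^2,&\zeta_+&=1\text{ for }y\geq3M_+^2 .
\end{align*}
We decompose
$$
u(t)=\bigl[\zeta_-u+(1-\zeta_-)u_0\bigr]+\zeta_+(u-u_0)+\zeta_0(u-u_0).
$$
Below, $o(1)$ refers to the limit $t\to\infty$.

By \eqref{scaled bound}, the derivative of the first summand has $L^2$ norm at most $C_{M_-}^{1/2}M_-^{1-s}+o(1)$. Here we use that $u_0'$ is square-integrable near $-\infty$ and that $\partial_x\zeta_-=O(1/t)$. The second summand has $L^2$ norm at most $C_{M_+}^{1/2}M_+^{-s}$. By \eqref{splitting}, \eqref{Mpm}, and Bernstein's inequality, these two summands contribute $O(\eps)$ to \eqref{goal} for $N\in\Lambda$, provided that $t_*$ is large.

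We turn to the third summand. Let $\tilde u_0$ be the convolution of $u_0$ with a fixed test function of integral one. Then $\tilde u_0-u_0$, $\tilde u_0'$, and $\tilde u_0''$ are all $o(1)$ in $L^2$ on the support of $\zeta_0$. So we may replace the third summand by
$$
\psi(t):=\zeta_0\,(u(t)-\tilde u_0).
$$
By \eqref{scaled bound} for $M_-$ and $M_+$, the functions $u-\tilde u_0$ and $(u-\tilde u_0)_x$ are bounded in $L^2$ on the support of $\zeta_0$ for large $t$. As the spatial derivatives of $\zeta_0$ are $O(1/t)$, it follows that
$$
(3\partial_x^2+y)\psi(t)=\zeta_0\bigl[3u_{xx}+y(u-u_0)\bigr]+o(1)\quad\text{in }L^2 .
$$
Finitely many of the intervals $(2N^2,3N^2)$, with $N>0$ real, cover the support of $\zeta_0$. Hence \eqref{scaled dissipation} provides times $t_n\to\infty$ along which
$$
\|(x-3t_n\partial_x^2)\psi(t_n)\|_2=t_n\|(3\partial_x^2+y)\psi(t_n)\|_2=o(t_n).
$$
Let $\psi_n:=e^{t_n\partial_x^3}\psi(t_n)$. Since $x\,e^{t\partial_x^3}=e^{t\partial_x^3}(x-3t\partial_x^2)$, we have $\|x\psi_n\|_2=o(t_n)$. Therefore,
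$$
\|\psi_n\|_1\lesssim\|\psi_n\|_2^{1/2}\|x\psi_n\|_2^{1/2}=o(t_n^{1/2}).
$$
By \eqref{dispersive}, for each $N\in\Lambda$,
$$
\sup_{t\geq t_n}\bigl\|P_Ne^{-(t-t_n)\partial_x^3}\psi(t_n)\bigr\|_\infty\lesssim(Nt_n)^{-1/2}\|\psi_n\|_1\longrightarrow0 .
$$
Thus \eqref{goal} holds with $t_*=t_n$ once $n$ is large.
\end{proof}

\section{Uniform spacetime bounds}\label{S:uniform}

It remains to prove \eqref{STB}. We use a profile decomposition in the spirit of \cite{BG}. It is particularly simple here, because the weight in the definition of $X$ leaves scaling as the only relevant loss of compactness. We write $f^\lambda(x):=\lambda^\sigma f(\lambda x)$. For dyadic $\lambda$, the rescaling \eqref{scaling} preserves all the norms introduced in Section~\ref{S:lemmas}.

\begin{lemma}[Profile decomposition]\label{L:profile}
Let $\|f_n\|_X\leq A$. After passing to a subsequence, there are $f^j\in X$ and $\lambda_n^j\in2^\Z$ such that for every $J$,
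$$
f_n=\sum_{j\leq J}(f^j)^{\lambda_n^j}+r_n^J,
$$
where
$$
\sum_j\|f^j\|_X^2\leq A^2,\qquad\lim_{J\to\infty}\limsup_{n\to\infty}\|r_n^J\|_{\dot B^s_{2,\infty}}=0,
$$
and $|\log(\lambda_n^j/\lambda_n^{j'})|\to\infty$ as $n\to\infty$ whenever $j\neq j'$.
\end{lemma}

\begin{proof}
Set $r_n^0:=f_n$, and suppose that $\eps_J:=\limsup_n\|r_n^J\|_{\dot B^s_{2,\infty}}>0$. Along a subsequence, choose dyadic $\lambda_n^{J+1}$ so that $\|P_1(r_n^J)^{1/\lambda_n^{J+1}}\|_2\geq\eps_J/2$, and so that $(r_n^J)^{1/\lambda_n^{J+1}}$ converges weakly in $X$. Call the limit $f^{J+1}$. Since $P_1:X\to L^2$ is compact, $\|f^{J+1}\|_X\gtrsim\eps_J$. Weak convergence gives
$$
\|r_n^{J+1}\|_X^2=\|r_n^J\|_X^2-\|f^{J+1}\|_X^2+o(1).
$$
This yields the bound on $\sum\|f^j\|_X^2$ and shows that $\eps_J\to0$.

By induction, $(r_n^J)^{1/\lambda_n^j}\rightharpoonup0$ for every $j\leq J$. As $f^{J+1}\neq0$, the new scale must diverge from all the earlier ones. This in turn propagates the induction hypothesis, because $f^\lambda\rightharpoonup0$ as $|\log\lambda|\to\infty$. A diagonal argument finishes the proof. If some $\eps_J$ vanishes, we take the remaining profiles to be zero.
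\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:X}]
Global existence, scattering, and \eqref{critical bound} have already been proved, and we saw in Section~\ref{S:scat} that every solution with data in $X$ lies in $Z^2(\R)$. In view of \eqref{embedding}, it suffices to rule out a sequence of solutions $u_n$ with
$$
\|u_n(0)\|_X\leq A\qquad\text{and}\qquad\|u_n\|_{Z^2(\R)}\to\infty .
$$

Apply Lemma~\ref{L:profile} to $u_n(0)$, and let $v^j\in Z^2(\R)$ be the solution with data $f^j$. By the small-data theory, $\|v^j\|_{Z^2(\R)}\to0$ as $j\to\infty$. Hence $L:=1+\sup_j\|v^j\|_{Z^\infty(\R)}$ is finite. Put
$$
v_n^j:=(v^j)^{\lambda_n^j},\qquad\tilde u_n^J:=\sum_{j\leq J}v_n^j,\qquad G_n^J:=(\tilde u_n^J)^p-\sum_{j\leq J}(v_n^j)^p .
$$
For each $j$, we have $z_N(v^j)\to0$ as $N\to0$ and as $N\to\infty$. Since the scales diverge, it follows that for fixed $J$, as $n\to\infty$,
$$
\|\tilde u_n^J\|_{Z^\infty(I)}\leq\max_{j\leq J}\|v_n^j\|_{Z^\infty(I)}+o(1),\qquad\|\tilde u_n^J\|_{Y(I)}\leq\max_{j\leq J}\|v_n^j\|_{Y(I)}+o(1),
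$$
uniformly over all intervals $I$.

Fix a small $\eps\leq\eps_1(L)$. All but finitely many of the $v^j$ have $Y(\R)$ norm at most $\eps/2$. For each of the others, we split $\R$ into finitely many intervals on which its $Y$ norm is at most $\eps/2$. Rescaling these partitions and taking their common refinement, we obtain a partition of $\R$ into at most $k$ intervals, with $k$ independent of $n$ and $J$. For each $J$ and all large $n$, we then have $\|\tilde u_n^J\|_Y\leq\eps$ on each of these intervals, and $\|\tilde u_n^J\|_{Z^\infty(\R)}\leq L$.

Next, we claim that $\|G_n^J\|_{\cN^\infty(\R)}\to0$ for fixed $J$. Indeed, $G_n^J$ is a finite sum of products, each of which involves at least two different profiles. By Lemma~\ref{L:multi}, we may replace each $v^j$ by a finite sum of its Littlewood--Paley pieces, at the cost of an arbitrarily small error. In each of the resulting products, the ratio of the lowest frequency to the highest tends to zero. The claim therefore follows from \eqref{dyadic product}.

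Since $u_n(0)-\tilde u_n^J(0)=r_n^J$, we may apply Lemma~\ref{L:stab} with $\rho=\infty$, taking first $J$ and then $n$ large. It shows that $\|u_n\|_{Y(I)}\leq2\eps$ on each interval $I$ of the partition. On such an interval, Lemmas~\ref{L:linear} and~\ref{L:multi} give
$$
\|u_n\|_{Z^2(I)}\lesssim\sup_t\|u_n(t)\|_{\dot H^s}+\eps^{p-1}\|u_n\|_{Z^2(I)} .
$$
The last term is finite and can be absorbed, and the first is bounded by \eqref{critical bound}. Thus $\|u_n\|_{Z^2(\R)}\lesssim k\,(A+A^{(p+1)/2})$ for all large $n$. This contradiction proves \eqref{STB}.
\end{proof}

\end{document}
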